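\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\BB}{\mathbf B}

\title{\bf A necessary and sufficient condition for unique continuation for diffusion equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which memory laws of order less than two have the unique continuation property when neither initial nor boundary values are known. The memory kernel is an arbitrary locally integrable function. Unique continuation holds in all dimensions, for all time-independent elliptic operators with Lipschitz leading coefficients, if and only if it holds for $\partial_x^2$ on an interval, and this happens if and only if an explicit integral over the range of the Laplace symbol diverges. The test is satisfied by every law of positive order. For a general Caputo derivative with a nonincreasing kernel $\kappa$, unique continuation of $L^p$ solutions fails exactly when $\kappa(t)=O(\log^2t)$ as $t\to0$ if $p<\infty$, and exactly when $\kappa$ is bounded if $p=\infty$.
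\end{abstract}

\section{Introduction and main results}

Diffusion in a medium that traps particles is commonly described by
\begin{equation}\label{caputo}
\partial_t\big(\kappa*(u-u_0)\big)=Lu\quad\text{in }\Omega\times(0,T),\qquad
(\kappa*w)(t)=\int_0^t\kappa(t-\tau)w(\tau)\,d\tau .
\end{equation}
The kernel $\kappa(t)=t^{-\alpha}/\Gamma(1-\alpha)$ gives the Caputo derivative of order $\alpha\in(0,1)$. Other kernels give multi-term, distributed-order and tempered models; see Kochubei \cite{K} and Zacher \cite{Z}. Throughout, $\Omega\subset\mathbb R^n$ is a connected open set and
\begin{equation}\label{L}
Lu=\operatorname{div}(A(x)\nabla u)+b(x)\cdot\nabla u+c(x)u,
\end{equation}
where $A$ is real, symmetric, positive definite and locally Lipschitz, and $b,c$ are complex-valued and locally bounded.

The unique continuation property (UCP) says that a solution vanishing in a cylinder $\omega\times(0,T)$ vanishes everywhere. With memory, the initial value acts as a source at all later times, so it matters what is assumed about it. Under a homogeneous condition on the whole boundary, the UCP was proved by Sakamoto and Yamamoto \cite{SY} for the Caputo derivative, by Jiang, Li, Liu and Yamamoto \cite{JLLY} for multi-term equations, and by Li, Sun and Zheng \cite{LSZ} for a kernel of variable exponent. For zero initial values, it was obtained from Carleman estimates by Xu, Cheng and Yamamoto \cite{XCY}, Cheng, Lin and Nakamura \cite{CLN}, and Lin and Nakamura \cite{LN1,LN2}. The paper \cite{LN3} is devoted to removing that assumption for strong solutions of multi-term equations with smooth, possibly time-dependent coefficients. Li and Yamamoto \cite{LY} proved the UCP for $\partial_t^\alpha u=\partial_x^2u$ with neither kind of condition, and asked about higher dimensions and variable coefficients. Li, Liu and Yamamoto \cite{LLY} extended their theorem to weak solutions with a potential in one dimension. For the heat equation with a memory term,
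\begin{equation}\label{wzz}
\partial_tu-\Delta u+q*u=0,
\end{equation}
Wang, Zhang and Zuazua \cite[Remark 2.10]{WZZ} left the UCP open even for analytic $q$ and Dirichlet boundary conditions.

These works concern particular kernels. In this paper we find the exact condition on the kernel. Functions of $t$ are always extended by zero to $t<0$, and we consider
\begin{equation}\label{eq}
m*u-Lu=\mu(t)f(x)\quad\text{in }\Omega\times(-\infty,T),\qquad m=\partial_t^2k .
\end{equation}
Here $f\in L^2_{\rm loc}(\Omega)$, and $k$ is any complex-valued function with $e^{-s_0t}k\in L^1(0,\infty)$ for some fixed $s_0\ge2$. This growth condition is harmless, since only $k|_{(0,T)}$ enters \eqref{eq}. We write a hat for the Laplace transform. By the Riemann--Lebesgue lemma, the \emph{symbol} of $m$ satisfies
\begin{equation}\label{M}
M(s):=s^2\widehat k(s)=o(|s|^2)\quad\text{as }|s|\to\infty,\ \re s\ge s_0 .
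\end{equation}
The factor $\mu$ is a derivative of finite order of a function in the same class as $k$. We assume that for some $N\ge s_0$
\begin{equation}\label{mu}
|\widehat\mu(s)|\ge|s|^{-N}\quad\text{whenever }\re s\ge N\text{ and }|M(s)|\ge1 .
\end{equation}
This holds for $\mu=\delta$, and for $\mu=\partial_tk$ whatever $k$ is. Thus \eqref{eq} includes \eqref{caputo} with an arbitrary kernel ($M=s\widehat\kappa$, $\mu=\kappa$, $f=u_0$), equation \eqref{wzz} ($M=s+\widehat q$, $\mu=\delta$, $f=u_0$), and the diffusion-wave equation with zero initial velocity ($M=s^\alpha$, $1<\alpha<2$, $\mu=\partial_tk$, $f=u_0$).

A \emph{solution} is a time derivative of finite order of a function in $L^1(0,T;H^1_{\rm loc}(\Omega))$ that satisfies \eqref{eq} in the sense of distributions. We say that \eqref{eq} \emph{has the UCP} if, for every $T>0$ and every nonempty open $\omega\subset\Omega$,
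\[
u=0\text{ in }\omega\times(-\infty,T)\quad\Longrightarrow\quad f=0\text{ in }\Omega\ \text{ and }\ u=0\text{ in }\Omega\times(-\infty,T).
\]

Let $D(z,r)$ denote the open disc in $\mathbb C$ and $dA$ the area measure. For a subset $E$ of the right half-plane put
\[
E^*=\bigcup_{z\in E}D\big(z,\tfrac12\re z\big),\qquad \mathcal I(E)=\int_{E^*}\frac{dA(z)}{|z|^2},
\]
and for $K\ge1$ put
\[
E_K=\big\{\sigma\in\mathbb C;\ \sigma^2=M(s)\text{ and }K\log|s|\le\re\sigma\le\re s\ \text{ for some $s$ with }\re s\ge s_0\big\}.
\]

\begin{theorem}\label{main}
Let $m$ and $\mu$ be as above. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Equation \eqref{eq} has the UCP for every $n$, every $\Omega\subset\mathbb R^n$ and every operator \eqref{L}.
\item[\rm(ii)] Equation \eqref{eq} has the UCP for $\Omega=(0,1)$ and $L=\partial_x^2$.
\item[\rm(iii)] $\mathcal I(E_K)=\infty$ for every $K\ge1$.
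\end{itemize}
\end{theorem}

So the one-dimensional problem of \cite{LY} decides the general case, for every memory law. The set $E_K$ describes the useful modes $e^{st-\sigma x}$. The lower bound on $\re\sigma$ makes their decay in space outweigh the unknown boundary values, and the upper bound makes that decay visible in finite time. Condition (iii) asks that there be enough such modes.

\begin{coro}\label{order}
If $\limsup_{s\to+\infty}\log|M(s)|/\log s>0$, then {\rm(i)} holds.
\end{coro}

No sign condition is needed here. The corollary covers the Caputo derivative, finite sums of Caputo derivatives with complex constant coefficients, and distributed-order and tempered derivatives. It also covers \eqref{wzz} for every locally integrable $q$. In particular it answers the question in \cite{WZZ}, and the one in \cite{LY} for time-independent coefficients.

For monotone kernels, the answer can be read off from the kernel itself, and the counterexamples are functions. As usual for weak solutions \cite{Z}, we understand \eqref{caputo} in the sense of distributions on $\Omega\times(-\infty,T)$, with $u_0\in L^2_{\rm loc}(\Omega)$. Thus the initial condition means $(\kappa*(u-u_0))|_{t=0}=0$.

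\begin{theorem}\label{mono}
Let $\kappa\not\equiv0$ be nonnegative, nonincreasing and locally integrable on $[0,\infty)$, and let $1\le p\le\infty$. Equation \eqref{caputo} has the UCP for solutions in $L^p(0,T;H^1_{\rm loc}(\Omega))$, for all $n$, $\Omega$ and $L$, if and only if
\[
\limsup_{t\to0}\frac{\kappa(t)}{\log^2t}=\infty\quad\text{when }p<\infty,\qquad\quad
\lim_{t\to0}\kappa(t)=\infty\quad\text{when }p=\infty .
\]
Otherwise, for $L=\partial_x^2$ and some $\ell>0$, there is a nonzero solution in $L^p(0,T;H^2(-\ell,\ell))$ that has a smooth initial value and vanishes for $x<0$.
\end{theorem}

For example, the UCP fails for the bounded kernels of Caputo--Fabrizio and Atangana--Baleanu. For the gamma subordinator, where $M(s)=\log(1+s)$, it holds for bounded solutions and fails in every $L^p$ with $p<\infty$.

As in \cite{LY}, we start from the Laplace transform and a principle of Phragm\'en--Lindel\"of type. We replace the Theta function by a local resolvent, and the classical principle by a minimum principle of Beurling \cite{B}. Adding a variable to make the equation elliptic goes back to Landis and Oleinik \cite{LO} and Lin \cite{Lin}, and the Gaussian transforms are modelled on Robbiano \cite{R}. Logarithmic conditions of a related kind occur in Ehrenpreis's theory of hyperbolic convolution equations \cite{E}.

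\section{Proof of Theorem \ref{main}: sufficiency}

The implication (i)$\Rightarrow$(ii) is trivial. In this section we prove (iii)$\Rightarrow$(i). We first collect two elliptic estimates, a minimum principle and a uniqueness lemma for the resolvent. We then combine them in a local continuation step.

Fix an open set $\Omega'\Subset\Omega$. We write $B_r$ for the ball in $\mathbb R^n$ centred at $x_0$, and $\BB_r$ for the ball in $\mathbb R^n_x\times\mathbb R_y$ centred at $(x_0,0)$. Put $P=\partial_y^2+L$.

\begin{lem}\label{three}
There are $r_0\in(0,\frac14]$ and $\theta\in(0,1)$, depending only on $L$ and $\Omega'$, with the following property. Let $a\in\{2,3\}$, $r\le r_0$ and $B_{(a+1)r}\subset\Omega'$. Then every $V\in H^1(\BB_{(a+1)r})$ satisfies
\[
\|V(\cdot,0)\|_{L^2(B_{ar})}\le C\big(\|V\|_{L^2(\BB_r)}+S\big)^\theta\big(\|V\|_{L^2(\BB_{(a+1)r})}+S\big)^{1-\theta},
\]
where $S=\|PV\|_{H^{-1}(\BB_{(a+1)r})}$ and $C$ is independent of $V$.
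\end{lem}

\begin{proof}
If $PV=0$, we have the classical three-ball inequality
\[
\|V\|_{L^2(\BB_{(a+1/2)r})}\le C\|V\|_{L^2(\BB_r)}^\theta\|V\|_{L^2(\BB_{(a+1)r})}^{1-\theta}.
\]
It holds for complex-valued solutions when the principal part is real and Lipschitz and the lower-order coefficients are bounded. See \cite[Theorem 1.1]{LNW} for a large outer radius; a chain of balls as in \cite{ARRV} gives the radii above. By scaling, $\theta$ is independent of $r$. The Caccioppoli inequality and the trace theorem now give the claim.

In general, for small $r_0$ the Lax--Milgram theorem gives $Z\in H^1_0(\BB_{(a+1)r})$ with $PZ=PV$ and $\|Z\|_{H^1}\le CS$. Apply the first case to $V-Z$.
\end{proof}

Next let $0<d\le1$ and $B:=B_{3d}\subset\Omega'$.

\begin{lem}\label{res}
There are $\sigma_0\ge1$ and $\eta>0$, depending only on $L$ and $\Omega'$, such that the Dirichlet resolvent $G(\sigma)=(\sigma^2-L)^{-1}:H^{-1}(B)\to H^1_0(B)$ exists and is holomorphic for $\re\sigma>\sigma_0$. It satisfies
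\begin{align}
&\|G(\sigma)g\|_{L^2(B)}\le C\|g\|_{H^{-1}(B)},\label{r1}\\
&|\sigma|\,\|G(\sigma)g\|_{L^2(B)}+\|\nabla G(\sigma)g\|_{L^2(B)}\le C\|g\|_{L^2(B)},\label{r2}\\
&\|G(\sigma)g\|_{L^2(B_d)}\le Ce^{-\eta d\re\sigma}\|g\|_{L^2(B)}\quad\text{if $g=0$ in }B_{2d}.\label{r3}
\end{align}
\end{lem}

\begin{proof}
Let $w\in H^1_0(B)$ and $g=(\sigma^2-L)w$. For a real Lipschitz function $\varphi$ put
\[
\mathcal E^2=|\sigma|^2\|e^\varphi w\|_{L^2}^2+\|e^\varphi\nabla w\|_{L^2}^2 .
\]
Multiply the equation by $\bar\sigma e^{2\varphi}\bar w$, integrate and take real parts. The leading terms give
\[
\re\sigma\int_Be^{2\varphi}\big(|\sigma|^2|w|^2+A\nabla w\cdot\nabla\bar w\big)\,dx .
\]
For $|\sigma|\ge1$, the other terms on the left are bounded by $C(1+\|\nabla\varphi\|_\infty)\mathcal E^2$. Hence, if $\re\sigma>\sigma_0$ and $|\nabla\varphi|\le\eta\re\sigma$, with $\sigma_0$ large and $\eta$ small, then
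\[
\mathcal E^2\le C|\sigma|\,|\langle g,e^{2\varphi}w\rangle| .
\]
The choice $\varphi=0$ gives invertibility by the Lax--Milgram theorem, as well as \eqref{r1} and \eqref{r2}. For \eqref{r3} take $\varphi=\eta\re\sigma\,(2d-|x-x_0|)_+$. This function vanishes where $g\ne0$ and is at least $\eta d\re\sigma$ on $B_d$.
\end{proof}

We use the following theorem of Beurling \cite{B}; see also Dahlberg \cite{D} and, for the form at a finite boundary point, \cite[Theorem 1.1]{KSV}. \emph{If a Borel subset $X$ of the right half-plane satisfies $\int_X(1+|z|^2)^{-1}dA=\infty$, then $X$ is not minimally thin at infinity. That is, a nonnegative superharmonic function on the half-plane that majorizes $\re z$ on $X$ majorizes it everywhere.}

\begin{lem}\label{min}
There is an absolute constant $c_0>0$ with the following property. Let $v\ge0$ be superharmonic, or identically $+\infty$, in $\{\re z>\sigma_0\}$. Let $\varepsilon>0$, $E\subset\{\re z>4\sigma_0\}$ and $\mathcal I(E)=\infty$. Suppose that each $z\in E$ is joined to $\partial D(z,\frac12\re z)$ by an arc on which $v\ge\varepsilon\re z$. Then
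\[
v(z)\ge c_0\varepsilon(\re z-\sigma_0)\quad\text{for all $z$ with }\re z>\sigma_0 .
\]
\end{lem}

\begin{proof}
Let $z\in E$, and stop its arc when it first meets the circle. By Beurling's projection theorem \cite[Chapter III]{GM}, the harmonic measure of this arc in $D(z,\frac34\re z)$ is at least an absolute constant $c_1>0$ at every point of $D(z,\frac12\re z)$. Hence $v(\zeta)\ge c_1\varepsilon\re z\ge\frac23c_1\varepsilon\re\zeta$ in the smaller disc. Thus $v(\zeta)\ge\frac23c_1\varepsilon\re\zeta$ on $E^*$. Now apply the theorem above to $v(\cdot+\sigma_0)$ and $X=E^*-\sigma_0$.
\end{proof}

\begin{lem}\label{rob}
Let $g\in L^2(B)$ and $\delta_0>0$. Suppose that
\begin{equation}\label{radius}
r\le r_0,\qquad 4r\le d,\qquad 16r^2<\theta\delta_0^2,
\end{equation}
and that
\begin{equation}\label{decay}
\|G(\sigma)g\|_{L^2(B_r)}\le Ce^{-\delta_0\re\sigma}\quad\text{for }\re\sigma>\sigma_0 .
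\end{equation}
Then $g=0$ in $B_{3r}$.
\end{lem}

\begin{proof}
For small $h>0$ define
\[
V_h(\cdot,y)=\frac1{\pi i}\int_{\re\sigma=\gamma}e^{h\sigma^2}\cos(y\sigma)\,\sigma G(\sigma)g\,d\sigma .
\]
By \eqref{r2} and Cauchy's theorem, the integral converges in $H^1_0(B)$ and is independent of $\gamma>\sigma_0$. We have
\[
PV_h=-\frac g{\pi i}\int_{\re\sigma=\gamma}e^{h\sigma^2}\cos(y\sigma)\,\sigma\,d\sigma=0,
\]
because the integrand is entire and odd, and the contour can be moved to the imaginary axis. The substitution $\lambda=\sigma^2$ shows that $V_h(\cdot,0)$ is the Dunford integral for $e^{hL}g$, the Dirichlet semigroup on $B$. Hence $V_h(\cdot,0)\to g$ in $L^2(B)$ as $h\to0$.

For $\sigma=\gamma+i\rho$ we have
\[
|e^{h\sigma^2}\cos(y\sigma)|\le e^{h\gamma^2-h\rho^2+|y\rho|},\qquad
\int_{\mathbb R}e^{-h\rho^2+|y\rho|}\,d\rho\le Ch^{-1/2}e^{y^2/4h}.
\]
Take first $\gamma=\sigma_0+1$ and use \eqref{r2}. Then take $\gamma=\delta_0/2h$ and use \eqref{decay}. This gives
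\[
\|V_h\|_{L^2(\BB_{4r})}\le Ch^{-1/2}e^{16r^2/4h},\qquad
\|V_h\|_{L^2(\BB_r)}\le Ch^{-2}e^{(r^2-\delta_0^2)/4h}.
\]
Lemma \ref{three} with $a=3$ yields $\|V_h(\cdot,0)\|_{L^2(B_{3r})}\le Ch^{-2}e^{(16r^2-\theta\delta_0^2)/4h}$, which tends to zero.
\end{proof}

We can now state the local step. Put
\[
\varepsilon_0=\min\{T,\eta d\},\qquad\delta_0=c_0\varepsilon_0/4 .
\]

\begin{lem}\label{step}
Assume {\rm(iii)}, and let $r$ satisfy \eqref{radius}. If a solution of \eqref{eq} vanishes in $B_r\times(-\infty,T)$, then $f=0$ in $B_{3r}$ and $u=0$ in $B_{2r}\times(-\infty,T)$.
\end{lem}

This lemma implies (i). Indeed, join a point of $\omega$ to any given point of $\Omega$ by a path. Choose $\Omega'$ and $d$ so that $\Omega'$ contains every ball of radius $3d$ centred on the path. The constants in \eqref{radius} are then the same along the whole path. Take $r$ satisfying \eqref{radius} and so small that the first ball lies in $\omega$. Applying the lemma finitely many times, with steps of length at most $r$, we reach the endpoint.

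\begin{proof}[Proof of Lemma \ref{step}]
Integrating \eqref{eq} repeatedly in time replaces $\widehat\mu$ by $s^{-j}\widehat\mu$, which preserves \eqref{mu}. So we may assume $u\in L^1(0,T;H^1(B))$. We extend $u$ by zero to $t>T$. Below, $N$ is an integer, large enough for \eqref{mu} and for the order of $\mu$.

\emph{Step 1: the transformed equation.} The function $U=\widehat u$ is bounded in $H^1(B)$ for $\re s\ge0$ and vanishes on $B_r$. The distribution $m*u-Lu-\mu f$ is supported in $t\ge T$. Its $N$-fold primitive has the same property and is integrable against $e^{-s_0t}$ with values in $H^{-1}(B)$. Therefore, for $\re s\ge s_0$,
\begin{equation}\label{lap}
(M(s)-L)U=\widehat\mu(s)f+R(s),\qquad\|R(s)\|_{H^{-1}(B)}\le C|s|^Ne^{-T\re s}.
\end{equation}
Choose $\chi\in C_c^\infty(B)$ equal to one on $B_{2d}$, and put $g=\chi f$. If $\sigma^2=M(s)$ and $\re\sigma>\sigma_0$, then
\[
\chi U=G(\sigma)\big(\widehat\mu g+\chi R-[L,\chi]U\big).
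\]
The left side vanishes on $B_r$. The commutator term vanishes on $B_{2d}$, and its $L^2$ norm is at most $C\|U\|_{H^1(B)}$. By \eqref{r1} and \eqref{r3},
\begin{equation}\label{key}
|\widehat\mu(s)|\,\|G(\sigma)g\|_{L^2(B_r)}\le C\big(|s|^Ne^{-T\re s}+e^{-\eta d\re\sigma}\|U(s)\|_{H^1(B)}\big).
\end{equation}

\emph{Step 2: $f$ vanishes.} By \eqref{r2}, we can choose $C_1>0$ such that
\[
v(z):=\log C_1-\log\|G(z)g\|_{L^2(B_r)}\ge0\quad\text{for }\re z>\sigma_0 .
\]
This function is superharmonic or identically $+\infty$. We check the hypothesis of Lemma \ref{min} for $E=E_K$ with $K$ large.

Let $z\in E_K$ and $\xi=\re z$, and choose $s_*$ with $z^2=M(s_*)$ and $K\log|s_*|\le\xi\le\re s_*$. Since $\xi\ge K\log2$, for large $K$ we have $\xi>\max\{N,4\sigma_0\}$. By \eqref{M} we also have $|M(\xi)|<\xi^2/4$. Let $s$ move along the segment from $s_*$ to the real point $\xi$. On this segment,
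\[
\re s\ge\xi,\qquad|s|\le|s_*|\le e^{\xi/K}.
\]
Follow the continuous square root $\sigma$ of $M(s)$ that starts at $z$, for as long as it stays in $D(z,\xi/2)$. Every point of this disc has modulus greater than $\xi/2$, whereas $|M(\xi)|^{1/2}<\xi/2$. So $\sigma$ reaches the boundary of the disc.

On the resulting arc, $\re\sigma\ge\xi/2$ and $|M(s)|\ge1$. Hence \eqref{mu} and \eqref{key} give
\[
\|G(\sigma)g\|_{L^2(B_r)}\le Ce^{2N\xi/K}e^{-\varepsilon_0\xi/2}.
\]
If $K$ is large enough, it follows that $v\ge\varepsilon_0\xi/4$ on the arc. Since $\mathcal I(E_K)=\infty$, Lemma \ref{min} gives \eqref{decay} with $\delta_0=c_0\varepsilon_0/4$. Note that $K$ depends on $u$, but $\delta_0$ does not. By Lemma \ref{rob}, $f=0$ in $B_{3r}$.

\emph{Step 3: $u$ vanishes up to time $T$.} Fix $t_0\in(0,T)$ and put $\tau=T-t_0$. For small $h>0$ and $|y|<1$ define
\[
V_h(\cdot,y)=\frac1{2\pi i}\int_{\re s=\gamma}e^{hs^2+t_0s}\cos\big(y\sqrt{M(s)}\big)U(s)\,ds,\qquad\gamma\ge s_0+1 .
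\]
The cosine does not depend on the choice of root and is holomorphic in $s$. By \eqref{M}, it is bounded by $C_\varepsilon e^{\varepsilon|s|}$ for every $\varepsilon>0$. Thus $V_h$ is independent of $\gamma$, and the choice $\gamma=s_0+1$ gives
\[
\|V_h\|_{L^2(\BB_{3r})}\le C_\varepsilon h^{-1/2}e^{\varepsilon^2/4h}.
\]
Since $f=0$ in $B_{3r}$, \eqref{lap} shows that in $\BB_{3r}$
\[
PV_h=-\frac1{2\pi i}\int_{\re s=\gamma}e^{hs^2+t_0s}\cos\big(y\sqrt{M(s)}\big)R(s)\,ds .
\]
The choice $\gamma=\tau/2h$ gives
\[
\|PV_h\|_{H^{-1}(\BB_{3r})}\le C_\varepsilon h^{-N-1}e^{(-\tau^2+2\varepsilon\tau+\varepsilon^2)/4h}.
\]
Also $V_h=0$ in $\BB_r$. Fix $\varepsilon$ with $2\varepsilon\tau+\varepsilon^2<\theta\tau^2$. Lemma \ref{three} with $a=2$ then shows that
\[
V_h(\cdot,0)=\frac1{\sqrt{4\pi h}}\int_0^Te^{-(t_0-t)^2/4h}u(\cdot,t)\,dt\longrightarrow0\quad\text{in }L^2(B_{2r})
\]
as $h\to0$, for each $t_0\in(0,T)$. As functions of $t_0$, these Gaussian means converge to $u$ in $L^1(0,T;L^2(B_{2r}))$. Hence $u=0$ in $B_{2r}\times(0,T)$.
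\end{proof}

\section{Proof of Theorem \ref{main}: necessity}

We prove (ii)$\Rightarrow$(iii) by contraposition. Suppose that $\mathcal I(E_K)<\infty$ for some $K$. We first construct a source whose Laplace transform in $x$ is small on $E_K$, and then a solution that does not reveal this source.

\begin{lem}\label{source}
There is $f\in C^\infty(\mathbb R)$, with all derivatives bounded and $0\in\operatorname{supp}f\subset[0,\infty)$, such that $F(\sigma)=\int_0^\infty e^{-\sigma x}f(x)\,dx$ satisfies $|F|\le1$ for $\re\sigma>0$, and
\begin{equation}\label{F}
|F(\sigma)|\le|s|^Ke^{-\re\sigma}\quad\text{if }\sigma^2=M(s),\ \re s\ge s_0,\ 0<\re\sigma\le\re s .
\end{equation}
\end{lem}

\begin{proof}
Choose a maximal family of points $z_j\in E_K$ such that the discs $D(z_j,\xi_j/10)$ are disjoint, where $\xi_j=\re z_j\ge\log2$. These discs lie in $E_K^*$, so
\[
\sum_j\frac{\xi_j^2}{|z_j|^2}\le C\,\mathcal I(E_K)<\infty .
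\]
This implies the Blaschke condition in the right half-plane for zeros at $z_j$ of multiplicity $\lceil\xi_j\rceil$. Let $\mathcal B$ be the corresponding Blaschke product, with $\mathcal B=1$ if $E_K$ is empty.

If $\sigma\in E_K$, maximality gives a $j$ with $|\sigma-z_j|<(\re\sigma+\xi_j)/10$. Then $|\sigma-z_j|<|\sigma+\bar z_j|/10$ and $\xi_j\ge\frac9{11}\re\sigma$, so that
\[
|\mathcal B(\sigma)|\le10^{-\xi_j}\le e^{-\re\sigma}.
\]
Put $F(\sigma)=\mathcal B(\sigma)e^{-\sqrt\sigma}$. Then $|F|\le1$, and \eqref{F} holds for $\sigma\in E_K$. In the remaining case of \eqref{F} we have $\re\sigma<K\log|s|$, so the right side exceeds one.

Every $\sigma^jF$ belongs to the Hardy space $H^2$ of the half-plane. By the Paley--Wiener theorem, $F$ is the Laplace transform of a function $f$ that is supported in $[0,\infty)$ and belongs to every Sobolev space $H^j(\mathbb R)$. If $f$ vanished on an interval $(0,a)$, then $e^{-a\sigma}$ would divide the inner factor of $F$. This is impossible, because $e^{-\sqrt\sigma}$ is outer and so the inner factor is the Blaschke product $\mathcal B$.
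\end{proof}

After a translation, we work on $\Omega=(-\frac12,\frac12)$, with $\omega=(-\frac12,-\frac14)$ and $T=\frac18$. For $s\in\Pi:=\{\re s>s_0+1\}$, let $\sigma=\sigma(s)$ be a square root of $M(s)$ with $\re\sigma\ge0$. The equation $(M(s)-\partial_x^2)W=f$ has the solutions
\begin{equation}\label{W0}
W_0(x,s)=-\int_0^x\frac{\sinh\sigma(x-y)}\sigma f(y)\,dy,\qquad
W_1(x,s)=\frac1{2\sigma}\int_{\mathbb R}e^{-\sigma|x-y|}f(y)\,dy,
\end{equation}
the second for $\re\sigma>0$. The function $W_0$ is holomorphic in $s$ and vanishes for $x\le0$. Comparing the two solutions on $x\le0$, we find
\[
W_1-W_0=\frac{e^{\sigma x}F(\sigma)}{2\sigma}\quad\text{for all }x .
\]
We shall use $W_0$ where $\re\sigma$ is small compared with $\re s$, and $W_1$ where it is large. Choose a smooth $\psi:\mathbb R\to[0,1]$ with $\psi=0$ on $(-\infty,\frac12]$ and $\psi=1$ on $[1,\infty)$, and set
\[
\phi(s)=\psi\Big(\frac{\re\sigma(s)}{\re s}\Big),\qquad
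W=W_0+\phi(s)\frac{e^{\sigma x}F(\sigma)}{2\sigma}.
\]
The function $\re\sigma$ is continuous, and $\sigma$ is holomorphic where $\re\sigma>0$. Hence $\phi$ is smooth. Moreover $(M(s)-\partial_x^2)W=f$ for every $s\in\Pi$. We claim that
\begin{align}
\|W(s)\|_{H^2(\Omega)}&\le C|s|^{K+2},\label{w1}\\
\|W(s)\|_{L^2(\omega)}&\le Ce^{-\re s/8},\label{w2}\\
\|\bar\partial_sW(s)\|_{H^2(\Omega)}&\le C|s|^{K+4}e^{-\re s/8}.\label{w3}
\end{align}

If $\re\sigma\le1$, then $W=W_0$, and \eqref{w1} follows from \eqref{W0} and \eqref{M}. If $\re\sigma>1$, write $W=W_1-(1-\phi)e^{\sigma x}F(\sigma)/2\sigma$. The first term is bounded in $C^2$, since the derivatives of $f$ are bounded. The second vanishes unless $\re\sigma\le\re s$, and then \eqref{F} applies. This proves \eqref{w1}.

For \eqref{w2}, note that $W_0=0$ on $\omega$ and that $\re\sigma\ge\frac12\re s>1$ on the support of $\phi$.

Finally, $\bar\partial_sW=(\bar\partial\phi)e^{\sigma x}F(\sigma)/2\sigma$ is supported where $\frac12\re s\le\re\sigma\le\re s$. There Cauchy's estimate gives $|\sigma'|=|M'/2\sigma|\le C|s|^2$, so $|\bar\partial\phi|\le C|s|^2$. Also $|e^{\sigma x}F(\sigma)|\le|s|^Ke^{-\re s/4}$ on $\Omega$ by \eqref{F}. This proves \eqref{w3}.

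We now make $W$ holomorphic by a correction that affects only times $t\ge\frac18$. For an integer $j\ge K+7$ put
\[
Z(s)=\frac{s^je^{-s/8}}\pi\int_\Pi\frac{\zeta^{-j}e^{\zeta/8}\,\bar\partial W(\zeta)}{s-\zeta}\,dA(\zeta).
\]
By \eqref{w3}, the numerator of the integrand is $O(|\zeta|^{-3})$ in $H^2(\Omega)$. Hence
\[
\bar\partial Z=\bar\partial W\ \text{ in }\Pi,\qquad\|Z(s)\|_{H^2(\Omega)}\le C|s|^je^{-\re s/8}.
\]
So $Y=\widehat\mu\,(W-Z)$ is holomorphic in $\Pi$ and polynomially bounded in $H^2(\Omega)$. It is therefore the Laplace transform of a distribution $u$ that is a finite-order time derivative of a continuous $H^2(\Omega)$-valued function vanishing for $t\le0$. The two holomorphic functions
\[
(M-\partial_x^2)Y-\widehat\mu f=-\widehat\mu\,(M-\partial_x^2)Z\qquad\text{and}\qquad Y|_\omega
\]
are bounded in $L^2$ by a power of $|s|$ times $e^{-\re s/8}$. Their inverse transforms are thus supported in $t\ge\frac18$. Consequently $u$ solves \eqref{eq} for $t<\frac18$ and vanishes in $\omega\times(-\infty,\frac18)$, whereas $f\not\equiv0$ in $\Omega$. So (ii) fails, and the proof of Theorem \ref{main} is complete. \qed

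\section{Proofs of Corollary \ref{order} and Theorem \ref{mono}}

Let $0<\beta<\pi/2$. If $|\arg z|\le\pi/2-\beta$, the integral of $|\zeta|^{-2}$ over $D(z,\frac12\re z)$ is at least $\frac\pi9\sin^2\beta$. Hence
\begin{equation}\label{sector}
E\cap\{|\arg z|\le\pi/2-\beta\}\text{ is unbounded}\quad\Longrightarrow\quad\mathcal I(E)=\infty .
\end{equation}

\begin{proof}[Proof of Corollary \ref{order}]
Suppose that $\mathcal I(E_K)<\infty$ for some $K$, and fix $\beta\in(0,\pi/8)$. Let $|\arg s|\le\pi/4$ with $|s|$ large, and let $\sigma^2=M(s)$ with $\re\sigma\ge0$. By \eqref{M}, $\re\sigma\le\re s$.

If $|\arg\sigma|\le\pi/2-\beta$, then either $\re\sigma<K\log|s|$ or $\sigma\in E_K$. By \eqref{sector}, both alternatives give $|\sigma|\le C\log|s|$. Thus we always have
\[
|M(s)|\le C\log^2|s|\qquad\text{or}\qquad|\arg(-M(s))|<2\beta .
\]
Since $\arg(\log s)^2\to0$, for a sufficiently large constant $C_2$ the function
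\[
Q(s)=-M(s)+C_2(\log s)^2
\]
is nonzero and satisfies $|\arg Q(s)|<2\beta$ for all such $s$. For large real $s$, apply the gradient estimate to the harmonic function $\im\log Q$ in $D(s,s/2)$. It gives $|(\log Q)'(s)|\le C_3\beta/s$, with $C_3$ absolute. Hence $M(s)=O(s^{C_3\beta})$ as $s\to+\infty$. Since $\beta$ is arbitrary, this contradicts the hypothesis. So (iii) holds, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Here $M=s\widehat\kappa$, $\mu=\kappa$ and $f=u_0$. With the positive measure $\nu=-d\kappa$ on $(0,\infty)$, we have
\[
M(s)=\kappa(\infty)+\int_0^\infty(1-e^{-st})\,\nu(dt).
\]
On the positive axis, $M$ is nondecreasing, tends to $\kappa(0+)$, and is $o(s)$. Furthermore
\begin{equation}\label{bern}
M(1/t)\ge(1-e^{-1})\kappa(t),\qquad|M(s)|\le3M(|s|)\quad(\re s>0).
\end{equation}
The second inequality follows from $|1-e^{-st}|\le\min\{2,|s|t\}\le3(1-e^{-|s|t})$.

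\emph{Sufficiency for $p<\infty$.} By \eqref{bern}, there are $s_j\to+\infty$ such that $\sigma_j=\sqrt{M(s_j)}$ satisfies $\sigma_j/\log s_j\to\infty$. For each $K$, we have $\sigma_j\in E_K$ for all large $j$. So (iii) holds by \eqref{sector}, and Theorem \ref{main} applies.

\emph{Necessity for $p<\infty$.} We may assume $p\ge2$. If $\kappa(t)=O(\log^2t)$ as $t\to0$, then
\[
M(s)=\int_0^\infty e^{-t}\kappa(t/s)\,dt\le C\log^2s\quad\text{for real }s\ge2 .
\]
By \eqref{bern}, $|M(s)|^{1/2}\le C_4\log|s|$ for $\re s\ge2$. Take a smooth $f$ that vanishes for $x\le0$ and is positive for $x>0$. Put $Y=\widehat\kappa\,W_0$, with $W_0$ as in \eqref{W0}. Then
\[
\|Y(s)\|_{H^2(-\ell,\ell)}\le C|s|^{-1+C_4\ell}\log^4|s| .
\]
If $C_4\ell<1/p$, this bound is in $L^{p'}$ on vertical lines, where $p'=p/(p-1)$. By the Hausdorff--Young inequality, $Y$ is the Laplace transform of a function $u$ that belongs to $L^p(0,T;H^2(-\ell,\ell))$ for every $T$. Since $(M-\partial_x^2)Y=\widehat\kappa f$, it solves \eqref{caputo} with $u_0=f$. It vanishes for $x<0$, and it is nonzero because $\kappa f\not\equiv0$.

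\emph{Sufficiency for $p=\infty$.} Condition (iii) was used only in Step 2 of the proof of Lemma \ref{step}, so it suffices to replace that step. For real $s$ we now have $\|U(s)\|_{H^1(B)}\le C/s$ and $\widehat\mu(s)=M(s)/s$. Since $\kappa$ is unbounded, $\sigma=\sqrt{M(s)}$ runs through a half-line as $s\to+\infty$, and $\sigma=o(s)$. Therefore \eqref{key} gives
\[
\|G(\sigma)g\|_{L^2(B_r)}\le C\big(s^{N+1}e^{-Ts}+e^{-\eta d\sigma}\big)\le Ce^{-\eta d\sigma}
\]
for all large real $\sigma$. Thus $v(\sigma)\ge\varepsilon_0\sigma/4$ on a half-line $E=[\sigma_1,\infty)$. Lemma \ref{min}, with the arcs $[z,3z/2]$, gives \eqref{decay} with the same $\delta_0$. The rest of Section 2 is unchanged.

\emph{Necessity for $p=\infty$.} If $\kappa$ is bounded, then $m=\kappa(0+)\delta-\nu$ is a measure of total variation at most $2\kappa(0+)$. Take $f$ as above and put $Jf(x)=\int_0^xf(y)\,dy$. The series
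\[
u(x,t)=-\sum_{j=0}^\infty(m^{*j}*\kappa)(t)\,J^{2j+2}f(x)
\]
converges in $L^\infty(0,\infty;C^2[-\ell,\ell])$. Its sum vanishes for $x<0$ and satisfies $m*u-\partial_x^2u=\kappa f$, as required.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} shows that unique continuation is a property of the memory law alone: the same test applies to every factor $\mu$ satisfying \eqref{mu}, and it decides all dimensions and all operators \eqref{L} at once. Since the conclusion includes $f=0$, the theorem also characterizes uniqueness in the inverse source problem without boundary conditions.

For kernels without a sign condition, the test cannot be replaced by a condition on $|M|$. Consider
\[
M_\pm(s)=\pm\exp\big(2(\log s)^\gamma\big),\qquad0<\gamma<1 .
\]
These are symbols of the form \eqref{M}, since $M_\pm(s)/s^2=O(|s|^{-3/2})$ for $\re s\ge2$. By \eqref{sector}, $M_+$ always satisfies (iii). For $M_-$, the roots $\sigma$ satisfy
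\[
\log|\sigma|\sim(\log|s|)^\gamma,\qquad|\re\sigma|/|\sigma|\le C(\log|s|)^{\gamma-1},
\]
and the second bound is sharp along $\arg s=\pi/4$. So for large $y$, the set $E_K^*$ meets the circle $|z|=e^y$ in a set of angular measure comparable to $y^{1-1/\gamma}$. Hence $M_-$ satisfies (iii) exactly when $\gamma\ge\frac12$.

The restriction \eqref{M} cannot simply be dropped: the wave symbol $M=s^2$ satisfies (iii), but finite speed of propagation rules out continuation from an arbitrarily short cylinder. Our proof also uses that $L$ commutes with the memory operator. It therefore does not cover coefficients depending on $t$ or kernels depending on $x$.

\end{document}
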